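\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\rad}[2]{|\!|\!|#1|\!|\!|_{#2}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{tbthm}{\textit{Tb} theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

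\begin{document}

\title[A short proof of the vector-valued $Tb$ theorem]{A short proof of the vector-valued non-homogeneous $Tb$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hyt\"onen's $Tb$ theorem on $L^p(\mu;X)$, where $X$ is a UMD space, $1<p<\infty$, and $\mu$ is a measure of polynomial growth. The operator is telescoped along two independent random dyadic systems. Apart from the diagonal and a paraproduct, everything is then controlled by one positive kernel estimate, which comes from a Schur test for vector-valued random sums. There are no Haar functions, no cases according to the relative position of two cubes, and no bad parts to absorb. Neither the scalar $Tb$ theorem nor any lemma of the original paper is assumed.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of a theorem of Hyt\"onen \cite{H}, which extends the $Tb$ theorem of Nazarov, Treil and Volberg \cite{NTV} for non-doubling measures to functions with values in a UMD space.

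The original argument expands the operator in two systems of adapted Haar functions. Separated, nested and neighbouring pairs of cubes require three different computations. The bad cubes, and the boundary layers removed from neighbouring cubes, leave errors which are absorbed into the unknown norm of the operator. The later versions for metric spaces \cite{Mar} and for local testing conditions \cite{HVa} elaborate on this scheme. Shorter arguments exist for the Lebesgue measure \cite{HH,H2} and for the scalar $T1$ theorem with $L^2$ testing conditions \cite{GH,Vol}, but in both situations neighbouring cubes are harmless. Another route to scalar theorems, through suppressed operators and big pieces, is developed in \cite{MV}. In the proof below, a single estimate takes the place of the three cases and of the error terms.

The setting is that of \cite{H}. Let $0<d\le N$, and let $\mu$ be a Borel measure on $\R^N$ with $\mu(B(x,\rho))\le\rho^d$ for all balls. Let $\alpha>0$, and let the kernel $K$ satisfy
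\begin{equation}\label{eq:CZ}
  |K(x,y)|\le\frac1{|x-y|^d},\qquad
  |K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\frac{|x-x'|^\alpha}{|x-y|^{d+\alpha}},
\end{equation}
the latter for $|x-y|>2|x-x'|$. A linear operator $T$ is a \emph{Calder\'on--Zygmund operator} if $Tf(x)=\int K(x,y)f(y)\ud\mu(y)$ almost everywhere off the support of $f$, whenever $f$ is bounded and compactly supported. As in \cite{H}, the operator is taken to be bounded a priori, and the problem is to estimate its norm. It is enough for us that $T$ be bounded on the scalar space $L^p(\mu)$; it then acts coordinatewise on the dense subspace $L^p(\mu)\otimes X$ of $L^p(\mu;X)$. Pairings are bilinear, and $T^*$ is the transpose of $T$.

Rectangles are products of intervals $[s,t)$. A cube $Q$ has centre $x_Q$, side-length $\ell(Q)$ and concentric dilates $sQ$, and $\ave{f}_Q$ is the $\mu$-average of $f$ on $Q$. Fix $\delta>0$, $\lambda>1$ and two \emph{weakly accretive} functions $b_1,b_2$, so that
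\[
  \|b_i\|_\infty\le1,\qquad \Big|\int_Qb_i\ud\mu\Big|\ge\delta\mu(Q)\quad\text{for all cubes }Q.
\]
The function $Tb_1$ is defined modulo constants in the usual way: on each cube $Q$,
\begin{equation}\label{eq:defTb}
  Tb_1(x)=T(b_11_{3Q})(x)+\int_{(3Q)^c}[K(x,y)-K(x_Q,y)]b_1(y)\ud\mu(y)+\text{const}.
\end{equation}
The same applies to $T^*b_2$. The inequality $\|h\|_{\BMO^1_\lambda(\mu)}\le1$ means that $\int_Q|h-\ave{h}_Q|\ud\mu\le\mu(\lambda Q)$ for all cubes. Finally, $X$ is a \emph{UMD space} if $\|\sum\pm e_k\|_p\le C\|\sum e_k\|_p$ for all $X$-valued martingale difference sequences $(e_k)$ and all signs.

\begin{tbthm}[{Hyt\"onen \cite[$Tb$ theorem 1]{H}}]
Suppose that $X$ is a UMD space, $1<p<\infty$, and the Calder\'on--Zygmund operator $T$ satisfies
\begin{equation}\label{eq:WBP}
  \Big|\int_Ab_2\,T(b_11_A)\ud\mu\Big|\le\mu(A)\quad\text{for all rectangles }A,
\end{equation}
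as well as $\|Tb_1\|_{\BMO^1_\lambda(\mu)}\le1$ and $\|T^*b_2\|_{\BMO^1_\lambda(\mu)}\le1$. Then the norm of $T$ on $L^p(\mu;X)$ is bounded by a constant depending only on $d,N,p,X,\alpha,\delta,\lambda$.
\end{tbthm}

\begin{notation}
The constants implicit in $\lesssim$ depend only on these seven parameters. We put $\Lambda:=4\lambda$ and let $r$ be the least integer with $2^r\ge8N(\Lambda+1)$. From now on $\R^N$ carries the maximum norm, which only affects constants.
\end{notation}

The two bounds in \eqref{eq:CZ} give
\begin{equation}\label{eq:tail}
  |K(x,y)-K(x_Q,y)|\lesssim\frac{\ell(Q)^\alpha}{|x-y|^{d+\alpha}},\qquad x\in Q,\ y\notin3Q.
\end{equation}
By the growth of $\mu$, the integral of the right side over $y\notin 3Q$ is $\lesssim1$.

\section{Plan of the proof and its sources}

We approximate $f$ by $b_1F_k$ and $g$ by $b_2G_k$, where $F_k$ and $G_k$ are step functions at scale $2^k$ on two independent random dyadic systems, and write $\pair{Tf}{g}$ as a telescoping sum over $k$. Once a paraproduct is removed, the diagonal is handled by \eqref{eq:WBP}. In the rest we take absolute values inside the integral.

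The pairs of points $(x,y)$ are then sorted by their distance and by the first scale $2^m$ at which neither system separates them. If $|x-y|$ is much larger than $2^k$, the smoothness of $K$ gives decay. If $|x-y|$ is much smaller than $2^m$, then both points are close to a boundary in one of the systems. This event is unlikely, and it is independent of the step function built on the \emph{other} system, which again gives decay. The resulting kernels may be far larger than the reciprocal measure of the cubes that carry them, but they satisfy Schur's test. The main observation is that Schur's test is enough (Proposition~\ref{prop:Schur}). This and the ensuing kernel estimate (Proposition~\ref{prop:kernel}) are the steps which we believe to be new.

The other ideas are borrowed, although proofs are included. Twisted martingales go back to Coifman, Jones and Semmes \cite{CJS}, the telescoping sum to Figiel \cite{Fig}, and independent random systems to \cite{NTV}. The decoupling inequality is McConnell's \cite{McC}, and the short proof given here is a known one; see \cite{HH,HNVW}. Its use for singular integrals is the central idea of \cite{H}, whose Section~6 contains the case $a_k\le1/\mu(A)$ of our Schur test. Lemma~\ref{lem:thin} is an elementary variant of \cite[Lemma~3.1]{HVe}, which serves in \cite{H} to show that the bad parts are small.

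The Carleson embedding originates with Bourgain (see \cite{FW}). We prove it by a stopping time in the spirit of \cite{HH}, in place of the $H^1$--$\BMO$ interpolation of \cite{H}. Its two applications, Corollary~\ref{cor:twisted} and Proposition~\ref{prop:para}, follow \cite[Sections 4 and 9]{H}. A one-scale notion of good cube is needed for the paraproduct only, and it is inserted by independence, as in \cite{GH,H,H2}. Lemma~\ref{lem:JN} is quoted in \cite{H} from \cite[Section~2.3]{NTV}; our proof condenses that argument together with Tolsa's John--Nirenberg inequality \cite{Tol}.

Here is what we take for granted. Let $\eps_k$ be independent random signs, and for a finite sequence of functions put
\[
  \rad{u_k}{p}:=\Big(\Exp\int\Big|\sum_k\eps_ku_k\Big|^p\ud\mu\Big)^{1/p}.
\]
The following textbook facts can be found in \cite{HNVW}.
\begin{itemize}
\item \emph{Contraction principle}: $\rad{\zeta_ku_k}{p}\le2\rad{u_k}{p}$ for scalar functions $|\zeta_k|\le1$, and the factor $2$ is not needed for real $\zeta_k$.
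\item \emph{Kahane's inequality}: for vectors $\xi_k$, the $L^p$ and $L^q$ norms of $\sum\eps_k\xi_k$ are comparable whenever $1\le p,q<\infty$.
\item The UMD property is independent of $p\in(1,\infty)$ and passes to $X^*$. It implies \emph{cotype} $q$ for all large $q<\infty$, that is, $\sum|\xi_k|^q\lesssim\Exp|\sum\eps_k\xi_k|^q$.
\item \emph{Stein's inequality} (Bourgain \cite{Bou}): in a UMD space, $\rad{E_kf_k}{p}\lesssim\rad{f_k}{p}$ for the conditional expectations $E_k$ of any filtration.
\end{itemize}
We also use Doob's maximal and convergence theorems, and Besicovitch's covering and differentiation theorems. Fix $q\ge\max(p,p')$ such that $X$ and $X^*$ have cotype~$q$. Every statement about $X$ and $p$ will then apply to $X^*$ and $p'$ as well.

\section{A Schur test for random sums}

For $X$-valued $u_k$ and $X^*$-valued $v_k$ on any measure space,
\begin{equation}\label{eq:dual}
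  \sum_k\int|\pair{u_k}{v_k}|\ud\mu\le2\,\rad{u_k}{p}\,\rad{v_k}{p'}.
\end{equation}
Indeed, $\sum|\pair{u_k}{v_k}|=\Exp\pair{\sum\eps_k\zeta_ku_k}{\sum\eps_kv_k}$ for suitable unimodular functions $\zeta_k$, and H\"older's inequality applies. We need a version in which $u_k$ and $v_k$ are evaluated at different points.

By a \emph{filtration} we mean a sequence $(\sA_k)_{k\in\Z}$ of countable partitions of $\R^N$ into bounded Borel sets, the \emph{atoms}, such that $\sA_{k-1}$ refines $\sA_k$. Null atoms are ignored, and atoms of different levels $k$ are regarded as different. A finite sequence $(u_k)$ of $L^p$ functions has \emph{depth} $n\ge1$ if each $u_k$ is constant on the atoms of $\sA_{k-n}$.

In every atom $A$, choose independently a random point $y_A$ with law $\mu|_A/\mu(A)$. Put $\tilde u_k(x):=u_k(y_A)$ for $x\in A\in\sA_k$. The expectation in $\rad{\tilde u_k}{p}$ is taken over these points as well as the signs.

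\begin{lemma}[Decoupling]\label{lem:dec}
If $(u_k)$ is $X$-valued and has depth $n$, then
\[
  n^{-1}\rad{u_k}{p}\lesssim\rad{\tilde u_k}{p}\lesssim n\,\rad{u_k}{p}.
\]
\end{lemma}

\begin{proof}
Splitting $k$ into residue classes modulo $n$ reduces the claim to $n=1$. Working in one atom of the top level at a time, we may regard $x$ as a random point. Let $\sG_k$ be generated by the atom of $\sA_k$ containing $x$ and by all signs and points $y_A$ of levels above $k$. The variables
\[
  e_k^\pm:=\tfrac12\eps_k\big(u_k(x)\pm\tilde u_k(x)\big)
\]
are $\sG_{k-1}$-measurable. Given $\sG_k$, the variables $\eps_k$, $u_k(x)$, $\tilde u_k(x)$ are independent, and the last two have the same law. Hence $\Exp(e_k^+|\sG_k)=0$. Exchanging those two variables preserves $e_k^+$ and reverses $e_k^-$, so also $\Exp(e_k^-|\sG_k,e_k^+)=0$. Thus $\dots,e_k^+,e_k^-,e_{k-1}^+,e_{k-1}^-,\dots$ is a martingale difference sequence. Its sum is $\sum\eps_ku_k$, and changing the sign of every $e_k^-$ turns the sum into $\sum\eps_k\tilde u_k$. The UMD property gives both bounds.
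\end{proof}

\begin{proposition}[Schur test]\label{prop:Schur}
Let $a_k(x,y)\ge0$ vanish unless $x$ and $y$ lie in the same atom of $\sA_k$, and suppose that $\int a_k(x,y)\ud\mu(y)\le1$ and $\int a_k(x,y)\ud\mu(x)\le1$. Let $(u_k)$ and $(v_k)$ have depth $n$ and values in $X$ and $X^*$. Then, with $z$ standing for either $x$ or $y$,
\[
  \sum_k\iint a_k(x,y)\,|\pair{u_k(z)}{v_k(x)}|\ud\mu(y)\ud\mu(x)\lesssim n^2\,\rad{u_k}{p}\,\rad{v_k}{p'}.
\]
\end{proposition}

\begin{proof}
Let $A\in\sA_k$. The measure $a_k\ud\mu\ud\mu$ on $A\times A$ has marginals $\mu|_A-\nu_1$ and $\mu|_A-\nu_2$, where $\nu_1,\nu_2\ge0$ have equal mass. If this mass is not zero, add $\nu_1\times\nu_2/\nu_1(A)$ to the measure. After division by $\mu(A)$, we have the law of a random pair $(x_A,y_A)$, each member of which has law $\mu|_A/\mu(A)$. Choose these pairs independently for different atoms. Form $\tilde v_k$ with the points $x_A$, and $\tilde u_k$ with the points $z_A$, meaning $x_A$ or $y_A$ as the case may be. The left side of the claim is at most
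\[
  \sum_k\sum_{A\in\sA_k}\mu(A)\,\Exp|\pair{u_k(z_A)}{v_k(x_A)}|
  =\sum_k\Exp\int|\pair{\tilde u_k}{\tilde v_k}|\ud\mu
  \le2\,\rad{\tilde u_k}{p}\,\rad{\tilde v_k}{p'},
\]
by \eqref{eq:dual}. Each factor involves only one point from each pair, so Lemma~\ref{lem:dec} applies to it.
\end{proof}

The next lemma converts a small probability into a small norm. No independence between different indices $k$ is required.

\begin{lemma}\label{lem:thin}
Let $\chi_k$ be random indicator functions with $\Exp\chi_k(x)\le\eta$ for all $k$ and $x$. Then $\Exp\rad{\chi_ku_k}{p}\lesssim\eta^{1/q}\rad{u_k}{p}$ for non-random $X$-valued $u_k$.
\end{lemma}

\begin{proof}
We may assume that $0<\eta\le\frac12$. Fix $x$, and write $\chi=(\chi_k(x))_k$. The function $\Phi(t):=\Exp|\sum_k\eps_kt_ku_k(x)|^q$ is convex, and increasing in each $t_k\ge0$. Take $L=\lfloor1/(2\eta)\rfloor$ independent copies $\chi^1,\dots,\chi^L$ of $\chi$, and put
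\[
  \gamma_k^i:=\chi_k^i\prod_{j\ne i}(1-\chi_k^j).
\]
Then $\Exp(\gamma_k^i|\chi^i)\ge\frac12\chi_k^i$, so $\Exp\Phi(\gamma^i)\ge2^{-q}\Exp\Phi(\chi)$ by Jensen's inequality. The sequences $\gamma^i$ have disjoint supports, so cotype gives $\sum_i\Phi(\gamma^i)\lesssim\Phi(\sum_i\gamma^i)\le\Phi(1,\dots,1)$. Therefore $\Exp\Phi(\chi)\lesssim\eta\,\Phi(1,\dots,1)$. Raise this to the power $p/q\le1$, use H\"older's inequality on the left and Kahane's on the right, and integrate in $x$.
\end{proof}

\section{Carleson embedding and twisted martingales}

Let $E_k$ be the conditional expectations of a filtration $(\sA_k)$.

\begin{proposition}\label{prop:Car}
Let $(\theta_k)$ be a scalar sequence of depth $n$ such that $\rad{(1_A\theta_j)_{j\le k}}{p}^p\le\mu(A)$ for all $k$ and $A\in\sA_k$. Then
\[
  \rad{\theta_kE_kf}{p}\lesssim n^2\|f\|_p,\qquad f\in L^p(\mu;X).
\]
\end{proposition}

\begin{proof}
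Put $\sigma_{k,l}(x):=(\Exp|\sum_{k\le j\le l}\eps_j\tilde\theta_j(x)|^p)^{1/p}$. This function is constant on the atoms of $\sA_k$ and increases as $k$ decreases. By Lemma~\ref{lem:dec}, there is an $L\lesssim n$ such that
\[
  \int_S\sigma_{k,l}^p\ud\mu\le\tfrac12L^p\mu(S),\qquad S\in\sA_l,\ k\le l.
\]
Declare the atoms of the top level to be stopping atoms. If $S\in\sA_l$ is a stopping atom, so are its \emph{successors}: the atoms $S'\subset S$ of any level $k\le l$ on which $\sigma_{k,l}>L\ge\sigma_{k+1,l}$. They cover at most half of $S$. The uncovered parts $S^\circ$ are pairwise disjoint, and $\mu(S^\circ)\ge\frac12\mu(S)$. Let $f_S:=1_{S^\circ}f+\sum_{S'}1_{S'}\ave{f}_{S'}$.

For $A\in\sA_k$, let $S\supset A$ be the stopping atom of the least level $l\ge k$, and put $f_k:=f_S$ on $A$. On $A$ we have $\sigma_{k,l}\le L$ and $E_kf_k=E_kf$. Since $\tilde\theta_k$ and $E_kf$ are constant on $A$, Lemma~\ref{lem:dec} and Stein's inequality (with the random points frozen) give
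\[
  \rad{\theta_kE_kf}{p}\lesssim n\,\rad{E_k(\tilde\theta_kf_k)}{p}
  \lesssim n\,\rad{\tilde\theta_kf_k}{p}\le nL\Big\|\sum_S|f_S|\Big\|_p.
\]
In the last step we grouped, at each point, the consecutive indices $k$ belonging to the same $S$. Finally, $\sum_S|f_S|\le|f|+\sum_S1_S\ave{|f|}_S$. The last sum has $L^p$ norm $\lesssim\|f\|_p$, since for $\psi\ge0$ and Doob's maximal operator $M$,
\[
  \sum_S\ave{|f|}_S\int_S\psi\ud\mu\le2\sum_S\int_{S^\circ}M|f|\,M\psi\ud\mu\lesssim\|f\|_p\|\psi\|_{p'}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:twisted}
Let $|b|\le1$ and $|E_kb|\ge\delta$ for all $k$, and put $F_k:=E_kf/E_kb$. Then $\rad{F_{k-1}-F_k}{p}\lesssim\|f\|_p$ for $f\in L^p(\mu;X)$, uniformly over finite ranges of $k$.
\end{corollary}

\begin{proof}
With $D_k:=E_{k-1}-E_k$,
\[
  F_{k-1}-F_k=\frac{D_kf}{E_{k-1}b}-\frac{D_kb\,E_kf}{E_{k-1}b\,E_kb}.
\]
The contraction principle removes the denominators, and $\rad{D_kf}{p}\lesssim\|f\|_p$ by UMD. Proposition~\ref{prop:Car} applies to a fixed multiple of $(D_kb)$, because this sequence has depth $1$ and $\rad{(1_AD_jb)_{j\le k}}{p}\lesssim\|1_Ab\|_p\le\mu(A)^{1/p}$ for $A\in\sA_k$.
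\end{proof}

\section{Random dyadic systems; the kernel estimate}\label{sec:kernel}

Let $\beta_i$, $i\in\Z$, be independent and uniformly distributed in $\{0,1\}^N$. The partitions
\[
  \sD_k:=\Big\{2^k\big(a+[0,1)^N\big)+\sum_{i<k}2^i\beta_i:a\in\Z^N\Big\}
\]
form a filtration. Say that $\sD_m$ \emph{cuts} a set if no single cube of $\sD_m$ contains it. For a cube $S$ with $\ell(S)\ge2^k$,
\begin{equation}\label{eq:cut}
  \prob\big(\sD_m\text{ cuts }S\,\big|\,(\beta_i)_{i<k}\big)\le2N\ell(S)2^{-m}.
\end{equation}
This is trivial if $m<k$. Otherwise, at most $2N\ell(S)2^{-k}$ of the hyperplanes that bound the cubes of $\sD_k$ meet $S$, and each of them survives in $\sD_m$ with probability $2^{k-m}$. Taking $k$ small gives the same bound, without conditioning, for every cube. Two consequences hold almost surely and will be assumed: every bounded set is uncut for all large $m$, and (by Fubini's theorem) all dyadic cubes have $\mu$-null boundaries.

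Let $(\sD_k')$ be an independent copy, with parameters $\beta_i'$. From now on $E_k$ and $E_k'$ refer to $\sD_k$ and $\sD_k'$. Fix compactly supported simple functions $f$ and $g$, with values in $X$ and $X^*$ and with $\|f\|_p=\|g\|_{p'}=1$. Put
\[
  F_k:=\frac{E_kf}{E_kb_1},\qquad u_k:=F_{k-1}-F_k,\qquad
  G_k:=\frac{E_k'g}{E_k'b_2},\qquad v_k:=G_{k-1}-G_k.
\]
Thus $u_k$ depends only on $\beta$, and $v_k$ only on $\beta'$. By Corollary~\ref{cor:twisted} and the definition of $G_k$,
\begin{equation}\label{eq:uv}
  \rad{u_k}{p}\lesssim1,\qquad\rad{v_k}{p'}\lesssim1,\qquad
  \int_Rb_2v_k\ud\mu=0\quad(R\in\sD_k').
\end{equation}

Let $\sA_k:=\sD_k\vee\sD_k'$ be the common refinement; its atoms are rectangles. For $x\ne y$, let $m(x,y)$ be the least $m$ for which $x$ and $y$ lie in the same atom of $\sA_m$. Then $|x-y|<2^{m(x,y)}$. Write
\[
  \kappa_k(x,y):=\frac1{|x-y|^d}\min\Big\{1,\frac{2^k}{|x-y|}\Big\}^\alpha.
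\]

\begin{proposition}\label{prop:kernel}
With $z$ standing for either $x$ or $y$,
\[
  \Exp\sum_{k\in\Z}\iint_{m(x,y)\ge k}\kappa_k(x,y)\sum_{l=k}^{m(x,y)+r}|\pair{u_l(z)}{v_k(x)}|\ud\mu(y)\ud\mu(x)\lesssim1.
\]
\end{proposition}

\begin{proof}
We may restrict $k$ to a finite range. Fix integers $n,s\ge0$ and $0\le i\le n+r$. Let $I_{n,s,i}$ be the part of the sum, before taking the expectation, in which
\begin{equation}\label{eq:region}
  l=k+i,\qquad m(x,y)=m:=k+n,\qquad 2^{m-s-1}\le|x-y|<2^{m-s}.
\end{equation}
On this set of pairs $\kappa_k\lesssim2^{-\alpha(n-s)_+}2^{-(m-s)d}$. By the growth of $\mu$, the indicator of the set times $2^{-(m-s)d}$ is, up to a constant factor, a kernel $a_k$ as in Proposition~\ref{prop:Schur} for the filtration $(\sA_{k+n})_k$.

Let $\chi_k$ be the indicator of the union of the cubes $Q\in\sD_{m-s}$ such that $\sD_{m-1}$ cuts $3Q$. Define $\chi_k'$ in the same way from $\sD'$. If $\chi_k(x)=1$, then $\sD_{m-1}$ cuts the cube with centre $x$ and side-length $2^{m-s+2}$. Hence $\Exp\chi_k(x)\lesssim2^{-s}$ by \eqref{eq:cut}, and likewise for $\chi_k'$.

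Two points as in \eqref{eq:region} are separated by $\sD_{m-1}$ or by $\sD_{m-1}'$. In the first case $\chi_k=1$ at both points, and in the second $\chi_k'=1$ at both. So $1\le\chi_k(x)+\chi_k'(z)$. The sequences $u_{k+i}$, $v_k$, $\chi_k'u_{k+i}$, $\chi_kv_k$ all have depth $n+s+1$ for $(\sA_{k+n})_k$. Proposition~\ref{prop:Schur} and \eqref{eq:uv} therefore yield
\[
  I_{n,s,i}\lesssim2^{-\alpha(n-s)_+}(n+s+1)^2\big(\rad{\chi_kv_k}{p'}+\rad{\chi_k'u_{k+i}}{p}\big).
\]
The sequence $(\chi_k)$ is independent of $(v_k)$, and $(\chi_k')$ is independent of $(u_k)$. By Lemma~\ref{lem:thin}, the last factor has expectation $\lesssim2^{-s/q}$. It remains to note that
\[
  \sum_{n,s\ge0}(n+r+1)(n+s+1)^2\,2^{-\alpha(n-s)_+}2^{-s/q}<\infty.\qedhere
\]
\end{proof}

\section{Higher integrability of $Tb$}

This section is purely scalar. Write $h:=Tb_1$.

\begin{lemma}[\cite{NTV,Tol}]\label{lem:JN}
For every cube $Q$ there is a constant $c_Q$ such that $\int_Q|h-c_Q|^p\ud\mu\lesssim\mu(\Lambda Q)$.
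\end{lemma}

\begin{proof}
Let $t_Q:=T(b_11_{3Q})$. By \eqref{eq:defTb} and \eqref{eq:tail}, $|h-t_Q-c_Q|\lesssim1$ on $Q$ for some constant $c_Q$. So we must bound
\[
  B:=\sup_Q\frac1{\mu(\Lambda Q)}\int_Q|t_Q|^p\ud\mu,
\]
which is finite since $T$ is bounded on $L^p(\mu)$. We first show that
\begin{equation}\label{eq:L1}
  \int_{2Q}|t_Q|\ud\mu\lesssim\mu(\Lambda Q).
\end{equation}
The $\BMO$ hypothesis gives a constant $c$ with $\int_{4Q}|t_{4Q}-c|\ud\mu\lesssim\mu(\Lambda Q)$. For almost every $s\in[2,4]$ the boundary of $sQ$ is null, and then \eqref{eq:WBP} gives
\[
  \Big|\int_{sQ}b_2t_{4Q}\ud\mu\Big|\le\mu(sQ)+\int_{sQ}\int_{12Q\setminus sQ}\frac{\ud\mu(y)\ud\mu(x)}{|x-y|^d}.
\]
A given pair $(x,y)$ occurs on the right for a set of $s$ of length at most $2|x-y|/\ell(Q)$, and $\int_{12Q}|x-y|^{1-d}\ud\mu(y)\lesssim\ell(Q)$. So the right side is $\lesssim\mu(4Q)$ for some such $s$. For this $s$ we get $\delta|c|\mu(2Q)\le|c\int_{sQ}b_2\ud\mu|\lesssim\mu(\Lambda Q)$. As $|t_{4Q}-t_Q|\lesssim1$ on $2Q$, this proves \eqref{eq:L1}.

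Now let $x\in Q\cap\operatorname{supp}\mu$, and let $P_i$ be the cube with centre $x$ and side-length $\Lambda^{-i}\ell(Q)$. For $i\ge1$ we have $P_i\subset2Q$ and $3P_i\subset3Q$, and by \eqref{eq:tail}
\begin{equation}\label{eq:ci}
  |t_Q-t_{P_i}-c_i|\lesssim1\ \text{ on }P_i,\qquad c_i:=\int_{3Q\setminus3P_i}K(x,y)b_1(y)\ud\mu(y).
\end{equation}
Also $|c_1|\lesssim1$ and $|c_{i+1}-c_i|\lesssim\rho_{i-1}$, where $\rho_i:=\mu(P_i)/\ell(P_i)^d\lesssim1$. Call $i\ge1$ \emph{doubling} if $\mu(\Lambda P_i)\le\Lambda^{N+1}\mu(P_i)$. At any other index, $\rho_i\le\rho_{i-1}/\Lambda$. Summing a geometric series shows that $|c_i|\lesssim1$ at the first doubling index, and that $c_i$ changes by $\lesssim1$ from one doubling index to the next. At a doubling index, \eqref{eq:L1} for $P_i$ and \eqref{eq:ci} give $|c_i-\ave{t_Q}_{P_i}|\lesssim1$.

For $\mu$-almost every $x$, the differentiation theorem shows that $\ave{t_Q}_{P_i}\to t_Q(x)$ and that $\ell(P_i)^N/\mu(P_i)$ stays bounded. The latter forces infinitely many doubling indices. Let $L$ be large compared with the implicit constants above. If $|t_Q(x)|>2L$ at such a point, there is a first doubling index $i$ with $|c_i|>L$. Then $|c_i|\le2L$, and $P:=P_i$ satisfies
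\[
  \mu(\Lambda P)\lesssim\mu(P)\le\frac2L\int_P|t_Q|\ud\mu,\qquad|t_Q|\le|t_P|+3L\ \text{ on }P.
\]
By Besicovitch's theorem, a boundedly overlapping family of these cubes covers almost all of $Q\cap\{|t_Q|>2L\}$. By \eqref{eq:L1}, it satisfies $\sum_P\mu(\Lambda P)\lesssim L^{-1}\mu(\Lambda Q)$. Hence, with constants independent of $L$,
\[
  \int_Q|t_Q|^p\ud\mu\lesssim L^p\mu(Q)+\sum_P(B+L^p)\mu(\Lambda P)\lesssim(L^p+B/L)\mu(\Lambda Q).
\]
Thus $B\lesssim L^p+B/L$, and a large enough $L$ gives $B\lesssim1$.
\end{proof}

\section{The paraproduct}

Call $R\in\sD_k'$ \emph{good} if $\sD_{k+r}$ does not cut $2\Lambda R$ and $\sD_{k+2r}'$ does not cut $2^{r+1}R$. The parameters of index below $k$ determine the cubes of $\sD_k'$, and by \eqref{eq:cut} each of these cubes satisfies
\begin{equation}\label{eq:good}
  \prob\big(R\text{ is good}\,\big|\,(\beta_i,\beta_i')_{i<k}\big)\ge1-4N(\Lambda+1)2^{-r}\ge\tfrac12.
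\end{equation}
If $R$ is good, the cube of $\sD_{k+r}$ that contains $2\Lambda R$ lies in $2^{r+1}R$. It is therefore an atom of
\[
  \sB_k:=\sD_{k+r}\vee\sD_{k+2r}'.
\]
Let $\xi_R\in X$ be the value of $F_{k+r}$ on this cube, and put
\[
  \Pi_R:=\int_Rh\,b_2\pair{\xi_R}{v_k}\ud\mu.
\]

\begin{proposition}\label{prop:para}
For any two dyadic systems, $\sum_{R\text{ good}}|\Pi_R|\lesssim1$.
\end{proposition}

\begin{proof}
It suffices to consider a finite collection of good cubes. Let $H_k:=E_k'(b_2h)/E_k'b_2$. Put $\theta_k:=H_{k-1}-H_k$ on the cubes of the collection that belong to $\sD_k'$, and $\theta_k:=0$ elsewhere. As $v_k$ is constant on the cubes of $\sD_{k-1}'$, we may replace $h$ by $H_{k-1}$ in $\Pi_R$. By the cancellation in \eqref{eq:uv}, we may then replace it by $\theta_k$. So \eqref{eq:dual}, \eqref{eq:uv} and the contraction principle give
\[
  \sum_R|\Pi_R|\le\sum_k\int|\pair{\theta_kF_{k+r}}{v_k}|\ud\mu\lesssim\rad{\theta_kE_{k+r}f}{p}.
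\]
Where $\theta_k\ne0$, the function $E_{k+r}f$ equals the conditional expectation of $f$ with respect to $\sB_k$. The sequence $(\theta_k)$ has depth $2r+1$ for $(\sB_k)$. By Proposition~\ref{prop:Car}, it remains to check that
\begin{equation}\label{eq:CarCond}
  \rad{(1_A\theta_j)_{j\le k}}{p}^p\lesssim\mu(A),\qquad A\in\sB_k.
\end{equation}

Let $W$ run over the maximal cubes of $\bigcup_j\sD_j'$ with $2\Lambda W\subset A$. Every $x\in\Lambda W$ satisfies $\frac12\Lambda\ell(W)\le\dist(x,A^c)\le4\Lambda\ell(W)$, so the cubes $\Lambda W\subset A$ have bounded overlap. If a good cube $R$ of level $j\le k$ meets $A$, then $2\Lambda R$ lies in an atom of $\sB_j$, and hence in $A$. Thus $R$ lies in some $W$. On $R$, the difference $H_{j-1}-H_j$ does not change when $h$ is replaced by $1_W(h-c_W)$. The contraction principle, the scalar case of Corollary~\ref{cor:twisted}, and Lemma~\ref{lem:JN} now bound the left side of \eqref{eq:CarCond} by a constant times
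\[
  \sum_W\int_W|h-c_W|^p\ud\mu\lesssim\sum_W\mu(\Lambda W)\lesssim\mu(A).\qedhere
\]
\end{proof}

\section{Synthesis}

We must show that $|\int\pair{Tf}{g}\ud\mu|\lesssim1$ for the functions fixed in Section~\ref{sec:kernel}. Write
\[
  \tau(\phi,\psi):=\int\pair{T(b_1\phi)}{b_2\psi}\ud\mu.
\]
All our functions take values in fixed finite-dimensional spaces, so $\tau$ is continuous on them in the norms of $L^p$ and $L^{p'}$.

\subsection*{Telescoping}
With $\bar F_k:=\frac12(F_{k-1}+F_k)$ and $\bar G_k:=\frac12(G_{k-1}+G_k)$,
\[
  \tau(F_{k-1},G_{k-1})-\tau(F_k,G_k)=\tau(\bar F_k,v_k)+\tau(u_k,\bar G_k).
\]
As $k\to-\infty$, martingale convergence gives $b_1F_k\to f$ in $L^p$ and $b_2G_k\to g$ in $L^{p'}$. For large positive $k$ we have $F_k=1_{Q_k}\int f\ud\mu/\int_{Q_k}b_1\ud\mu$ with cubes $Q_k\uparrow\R^N$, and similarly for $G_k$. If $\mu(\R^N)=\infty$, these functions tend to zero in norm. Otherwise they tend to constants of size at most $\delta^{-1}\mu(\R^N)^{-1/p}$ and $\delta^{-1}\mu(\R^N)^{-1/p'}$, and \eqref{eq:WBP} extends to $A=\R^N$ by continuity. In both cases, almost surely,
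\[
  \Big|\int\pair{Tf}{g}\ud\mu\Big|\le\delta^{-2}+\sum_k|\tau(\bar F_k,v_k)|+\sum_k|\tau(u_k,\bar G_k)|.
\]
The two sums are exchanged when $(T,b_1,b_2,p,X)$ is replaced by $(T^*,b_2,b_1,p',X^*)$, which preserves the hypotheses. So it is enough to bound the expectation of the first.

The numbers $\tau(\bar F_k,1_Rv_k)$, $R\in\sD_k'$, are determined by $(\beta_i,\beta_i')_{i<k}$. Hence \eqref{eq:good} gives
\begin{equation}\label{eq:reduce}
  \Exp\sum_k|\tau(\bar F_k,v_k)|\le2\,\Exp\sum_k\sum_{\substack{R\in\sD_k'\\R\text{ good}}}|\tau(\bar F_k,1_Rv_k)|.
\end{equation}

\subsection*{One good cube}
Let $R\in\sD_k'$ be good, and put $\phi:=\bar F_k-\xi_R$. Split $\bar F_k=1_{3R}\xi_R+1_{3R}\phi+1_{(3R)^c}\bar F_k$. Using \eqref{eq:defTb} and $\int_Rb_2v_k\ud\mu=0$, we obtain
\begin{align*}
  \tau(\bar F_k,1_Rv_k)={}&\Pi_R+\tau(1_{3R}\phi,1_Rv_k)\\
  &+\int_R\int_{(3R)^c}[K(x,y)-K(x_R,y)]b_1(y)b_2(x)\pair{\phi(y)}{v_k(x)}\ud\mu(y)\ud\mu(x).
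\end{align*}
To the last term we apply \eqref{eq:tail}. In the middle term, divide $3R$ and $R$ into atoms of $\sA_{k-1}$. These are finitely many rectangles, on each of which $\phi$ and $v_k$ are constant. For an atom paired with itself we use \eqref{eq:WBP}. For two different atoms we use the kernel representation, which is valid because their boundaries are null, and the size bound for $K$. Two points lie in different atoms of $\sA_{k-1}$ exactly when $m(x,y)\ge k$. Therefore
\begin{equation}\label{eq:local}
\begin{split}
  |\tau(\bar F_k,1_Rv_k)|\lesssim|\Pi_R|&+\int_R|\pair{\phi}{v_k}|\ud\mu\\
  &+\int_R\int_{m(x,y)\ge k}\kappa_k(x,y)|\pair{\phi(y)}{v_k(x)}|\ud\mu(y)\ud\mu(x).
\end{split}
\end{equation}

\subsection*{Summation}
We insert \eqref{eq:local} into \eqref{eq:reduce}. The first terms add up to $\lesssim1$ by Proposition~\ref{prop:para}. On $R$ we have $\phi=\frac12u_k+u_{k+1}+\dots+u_{k+r}$, so the second terms add up to $\lesssim1$ by \eqref{eq:dual} and \eqref{eq:uv}. In the third term, put $m:=m(x,y)\ge k$. Since $\xi_R=F_{k+r}(x)$ and $F_{m+r}(x)=F_{m+r}(y)$,
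\[
  \phi(y)=\tfrac12u_k(y)+\sum_{l=k+1}^{m+r}u_l(y)-\sum_{l=k+r+1}^{m+r}u_l(x).
\]
So the sum of the third terms has expectation $\lesssim1$ by Proposition~\ref{prop:kernel}. The $Tb$ theorem is proved.\qed

\begin{remark}
The variants numbered 2 and 3 in \cite{H} are deduced there in a few lines from the theorem above and the scalar results of \cite{NTV}; those deductions are unaffected. For the operator-valued variant \cite[$Tb$ theorem 4]{H} we only indicate the changes. In \eqref{eq:local}, keep the normalized kernel and the normalized diagonal coefficients inside the pairings. They range over $R$-bounded sets, and \eqref{eq:dual}, hence also Proposition~\ref{prop:Schur}, tolerates such factors. The functions $h$ and $\theta_k$ then take values in a UMD space of operators, which does not affect the proofs of Propositions~\ref{prop:Car} and~\ref{prop:para}. The conclusion of Lemma~\ref{lem:JN} is a hypothesis in that setting.
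\end{remark}

\begin{thebibliography}{99}

\bibitem{Bou} J.~Bourgain, \emph{Vector-valued singular integrals and the $H^1$--BMO duality}, in: Probability theory and harmonic analysis (Cleveland, 1983), Dekker, New York, 1986, 1--19.

\bibitem{CJS} R.~R.~Coifman, P.~W.~Jones and S.~Semmes, \emph{Two elementary proofs of the $L^2$ boundedness of Cauchy integrals on Lipschitz curves}, J. Amer. Math. Soc. 2 (1989), 553--564.

\bibitem{Fig} T.~Figiel, \emph{Singular integral operators: a martingale approach}, in: Geometry of Banach spaces (Strobl, 1989), Cambridge Univ. Press, 1990, 95--110.

\bibitem{FW} T.~Figiel and P.~Wojtaszczyk, \emph{Special bases in function spaces}, in: Handbook of the geometry of Banach spaces, Vol.~I, North-Holland, 2001, 561--597.

\bibitem{GH} A.~Grau de la Herr\'an and T.~Hyt\"onen, \emph{Dyadic representation and boundedness of non-homogeneous Calder\'on--Zygmund operators with mild kernel regularity}, arXiv:1612.05133.

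\bibitem{HH} T.~S.~H\"anninen and T.~P.~Hyt\"onen, \emph{Operator-valued dyadic shifts and the $T(1)$ theorem}, arXiv:1412.0470.

\bibitem{H} T.~P.~Hyt\"onen, \emph{The vector-valued non-homogeneous $Tb$ theorem}, Int. Math. Res. Not. IMRN 2014, 451--511; arXiv:0809.3097.

\bibitem{H2} T.~P.~Hyt\"onen, \emph{Foundations of vector-valued singular integrals revisited---with random dyadic cubes}, arXiv:1110.5826.

\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach spaces}, Vols.~I and II, Springer, 2016 and 2017.

\bibitem{HVa} T.~P.~Hyt\"onen and A.~V.~V\"ah\"akangas, \emph{The local non-homogeneous $Tb$ theorem for vector-valued functions}, arXiv:1201.0648.

\bibitem{HVe} T.~Hyt\"onen and M.~Veraar, \emph{$R$-boundedness of smooth operator-valued functions}, Integral Equations Operator Theory 63 (2009), 373--402.

\bibitem{Mar} H.~Martikainen, \emph{Vector-valued non-homogeneous $Tb$ theorem on metric measure spaces}, Rev. Mat. Iberoam. 28 (2012), 961--998.

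\bibitem{MV} H.~Martikainen and E.~Vuorinen, \emph{Dyadic-probabilistic methods in bilinear analysis}, arXiv:1609.01706.

\bibitem{McC} T.~R.~McConnell, \emph{Decoupling and stochastic integration in UMD Banach spaces}, Probab. Math. Statist. 10 (1989), 283--295.

\bibitem{NTV} F.~Nazarov, S.~Treil and A.~Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. 190 (2003), 151--239.

\bibitem{Tol} X.~Tolsa, \emph{BMO, $H^1$, and Calder\'on--Zygmund operators for non doubling measures}, Math. Ann. 319 (2001), 89--149.

\bibitem{Vol} A.~Volberg, \emph{The proof of non-homogeneous $T1$ theorem via averaging of dyadic shifts}, arXiv:1303.0367.

\end{thebibliography}

\end{document}
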